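\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\bd}{\overline{d}}

\newtheorem{conj}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lma}{Lemma}[section]

\begin{document}

\begin{center}
\Large{\bf Permanental dominance for immanants: \\ seven rows, and all orders up to 63}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small \noindent {\bf Abstract}: Lieb conjectured in 1966 that the permanent of a positive semidefinite matrix dominates each of its normalised immanants. We prove this for all partitions with at most seven parts, for all matrices of order at most $63$, and for all partitions whose first part is at least six times the number of the other parts. The problem was open for general partitions with four parts, and in order $16$. The proof rests on two comparison inequalities, each of which lowers the number of parts by one. Both come from the spectral decomposition of a product of tensors with one factor conjugated, which resembles a step in the work of Malicet, Nourdin, Peccati and Poly on squared chaos. We do not prove the conjecture for all immanants, but we reduce it to partitions that are close to a square.}

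\section{Introduction and main results}

\subsection{Overview}

For a partition $\lambda$ of $n$, let $\ell(\lambda)$ be its number of parts. Let $S^\lambda$ be the corresponding irreducible unitary representation of the symmetric group $\Sg_n$, with character $\chi_\lambda$ and dimension $f^\lambda$. The {\it immanant} and the {\it normalised immanant} of an $n\times n$ matrix $A=(a_{ij})$ are
$$
d_\lambda(A)=\sum_{\sigma\in\Sg_n}\chi_\lambda(\sigma)\prod_{i=1}^n a_{i\sigma(i)},\qquad \bd_\lambda(A)=\frac{d_\lambda(A)}{f^\lambda}.
$$
Thus $\bd_{(n)}=\per$, $\bd_{(1^n)}=\det$, and $\bd_\lambda(I)=1$ for every $\lambda$. Throughout, $A$ is a complex Hermitian positive semidefinite matrix. Our main result is the following.

\begin{thm}\label{t:main}
Let $\lambda$ be a partition of $n$ satisfying at least one of the conditions
$$
{\rm (a)}\ \ \ell(\lambda)\le 7,\qquad {\rm (b)}\ \ n\le 63,\qquad {\rm (c)}\ \ \lambda_1\ge 6(\ell(\lambda)-1).
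$$
Then, for every positive semidefinite matrix $A$ of order $n$,
\begin{equation}\label{e:lieb}
\bd_\lambda(A)\le \per A .
\end{equation}
\end{thm}

In cases (a) and (c) the order $n$ is arbitrary. The only numerical work in the proof consists of two short tables. We recall the history of \eqref{e:lieb} in Section \ref{ss:history}, and we state the two inequalities behind Theorem \ref{t:main} in Section \ref{ss:two}.

\subsection{Lieb's conjecture}\label{ss:history}

Schur \cite{Schur} proved that $\det A\le\bd_\lambda(A)$. Lieb \cite{Lieb} proposed a matching upper bound, for all characters of all subgroups of $\Sg_n$. Most of the subsequent work concerns the following case.

\begin{conj}[Permanental dominance for immanants]\label{c:lieb}
Inequality \eqref{e:lieb} holds for every partition $\lambda$.
\end{conj}

We refer to \cite{Wanless} for a survey. The conjecture is known for hooks \cite{Heyfron} and for partitions with two parts \cite{JL,Pate89}. Pate \cite{Pate98,Pate99} proved it for $n\le 13$ and for several infinite families, which include the partitions with three parts. The next obstacles were $(4,4,3,3)$, $(5,4,3,3)$ and $(3^5)$. Li \cite{Li} recently removed them by means of exact certificates, thereby reaching $n\le15$, and also treated some further infinite families. As far as we know, this is the present state of the art.

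For arbitrary subgroups, order four is treated in \cite{Zeng}, and we say nothing about that more general problem. Among the neighbouring conjectures, the stronger permanent-on-top conjecture is false \cite{Shch}, while Chollet's conjecture has just been proved \cite{Zhang}.

\subsection{Two ways of removing a row}\label{ss:two}

We identify partitions with Young diagrams. The {\it content} of the box $x$ in row $a$ and column $b$ is $c(x)=b-a$. A skew diagram is a {\it vertical} (respectively {\it horizontal}) {\it strip} if it has at most one box in each row (respectively column).

The first inequality applies when the last row is short.

\begin{thm}\label{t:last}
Let $\lambda$ have $r+1$ parts, and suppose that $s:=\lambda_{r+1}\le r$. Put $\nu=(\lambda_1,\dots,\lambda_r)$. Let $\mathcal V$ be the set of partitions with $r$ parts obtained by adding a vertical strip of $s$ boxes to $\nu$. Then
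$$
\bd_\lambda(A)\le\frac{\sum_{\mu\in\mathcal V}f^\mu\,\bd_\mu(A)}{\sum_{\mu\in\mathcal V}f^\mu}.
$$
\end{thm}

The second one applies when the first row is long.

\begin{thm}\label{t:first}
Let $\lambda$ have $r+1\geq 2$ parts, and put $s=\lambda_1$ and $\nu=(\lambda_2,\dots,\lambda_{r+1})$. Suppose either that $s\ge 6r$, or that $r\le 6$ and $s>r$. Let $\mathcal H$ be the set of partitions with $r$ parts obtained by adding a horizontal strip of $s$ boxes to $\nu$. Then
$$
\bd_\lambda(A)\le\frac{\sum_{\mu\in\mathcal H}h_\mu\,\bd_\mu(A)}{\sum_{\mu\in\mathcal H}h_\mu},\qquad\text{where}\quad h_\mu=f^\mu\prod_{x\in\mu/\nu}\big(r+c(x)\big)>0 .
$$
\end{thm}

Theorem \ref{t:first} requires no gap between $\lambda_1$ and the other parts, so it applies to rectangles. Together, the two theorems locate any possible failure of the conjecture.

\begin{cor}\label{c:square}
If Conjecture \ref{c:lieb} fails in order $n$, then it fails for a partition $\lambda$ of $n$ whose number of parts $\ell$ satisfies
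$$8\le\ell\le\lambda_\ell\le\lambda_1<6(\ell-1).$$
\end{cor}

\subsection{Relation with squared chaotic variables}

Malicet, Nourdin, Peccati and Poly \cite{MNPP} proved a product inequality for squares of Wiener chaos elements. They expand a product over the eigenspaces of the Ornstein--Uhlenbeck generator, and observe that the degrees of the factors restrict the eigenvalues that can occur. This gives a sign to a quadratic form which has none in general. If $F$ and $G$ are homogeneous holomorphic polynomials of a complex Gaussian vector, the product to expand is $F\overline G$, and its chaotic components are the contractions of $F$ with $\overline G$.

We work with such contractions for tensors of any symmetry type. For Theorem \ref{t:last} we use only the positivity of the squared contractions, which we arrange in a telescoping sum. For Theorem \ref{t:first} we expand the conjugated product over the eigenspaces of Casimir operators. The eigenvalues are restricted by the degree, and also by the fact that $s$ vectors span a space of dimension at most $s$. We then compare two quadratic forms one eigenvalue at a time.

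The use of contractions between two blocks of vectors is not new. It goes back to \cite{Lieb}, and it underlies the work of Pate and the ``partial-swap witnesses'' of \cite{Li}. Pate \cite{Pate99} also moved a row of a nearly rectangular diagram to the end of the first row, under conditions on the lengths. Conjugated factors and trace-free projections appear in Tubbenhauer's study of block permanents \cite{Tub}. The ingredients that we believe to be new in this context are the sign rule \eqref{e:sign} and the use of the eigenvalue formula \eqref{e:eig} in dimension $s$.

\subsection{Plan}

Section 2 collects three elementary lemmas. The results stated above are proved in Section 3. In Section 4 we specialise them to rectangles and describe what is left open.

\section{Further preliminaries}

We use Young's orthogonal form, the Jucys--Murphy elements \cite{OV}, Pieri's rules \cite{Mac} and Schur--Weyl duality. For $\nu\vdash m\le n$, let $P_\nu$ be the central idempotent of $\C[\Sg_m]\subset\C[\Sg_n]$ attached to $\nu$. We write $\Alt_{[a,b]}$ for the antisymmetrising idempotent on the letters $a,\dots,b$, and $z^{\overline j}=z(z+1)\cdots(z+j-1)$.

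Write $A$ as the Gram matrix of vectors $v_1,\dots,v_n$ of $V=\C^n$, and put $v=v_1\otimes\cdots\otimes v_n$. The group $\Sg_n$ acts on $V^{\otimes n}$ by permuting the factors.

\begin{lma}\label{l:avg}
For $x\in\C[\Sg_n]$,
$$
\tau_A(x):=\sum_{\pi\in\Sg_n}\langle x\pi v,\pi v\rangle=\sum_{\mu\vdash n}\chi_\mu(x)\,d_\mu(A).
$$
Moreover, $\tau_I(x)$ is $n!$ times the coefficient of the identity in $x$.
\end{lma}
\begin{proof}
By Schur's lemma, $\sum_\pi\pi^{-1}x\pi=\sum_\mu (n!\chi_\mu(x)/f^\mu)P_\mu$, and we have $\langle P_\mu v,v\rangle=f^\mu d_\mu(A)/n!$. The last assertion is clear, since the $v_i$ are orthonormal when $A=I$.
\end{proof}

For an operator $B$ on $V^{\otimes m}\otimes V^{\otimes t}$, let $B^\Gamma$ be its partial transpose with respect to the last $t$ factors, in an orthonormal basis. It acts on $V^{\otimes m}\otimes\overline V^{\otimes t}$, and
\begin{equation}\label{e:pt}
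\langle B(u\otimes p),u\otimes p\rangle=\langle B^\Gamma(u\otimes\bar p),u\otimes\bar p\rangle\qquad(u\in V^{\otimes m},\ p\in V^{\otimes t}).
\end{equation}

\begin{lma}\label{l:swap}
Let $w$ be a product of disjoint transpositions $(a,b)$ with $a\le m<b$. Then $w^\Gamma$ is positive semidefinite. In particular, $\langle w(u\otimes p),u\otimes p\rangle\ge0$.
\end{lma}
\begin{proof}
The partial transpose of a flip is $K^*K$, where $K:V\otimes\overline V\to\C$ is the contraction. The operator $w^\Gamma$ is a tensor product of such operators and of identities.
\end{proof}

The boxes of a vertical strip have distinct contents. For disjoint subsets $K,L$ of such a strip, put
$$
\gamma(K,L)=\prod_{x\in K,\ y\in L}\Big(1+\frac1{c(x)-c(y)}\Big)\ \ge\ 0 .
$$
This number vanishes if a box of $K$ lies immediately below a box of $L$. We omit braces around single boxes.

\begin{lma}\label{l:sign}
Let $D=K\sqcup L$ be a vertical strip with $q$ boxes, and let $\varepsilon$ be an antisymmetric unit vector in the skew representation of shape $D$. The component of $\varepsilon$ on the standard tableaux in which $K$ is filled before $L$ has squared norm $\gamma(K,L)/\binom q{|K|}$.
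\end{lma}
\begin{proof}
Give an ordering of the boxes, with successive contents $c_1,\dots,c_q$, the weight $\prod_{a<b}(1+(c_a-c_b)^{-1})$. Non-standard orderings have weight zero. The weights add up to $q!$, because the antisymmetrisation of $\prod_{a<b}(c_a-c_b+1)$ is $q!\prod_{a<b}(c_a-c_b)$.

By Young's orthogonal form, an admissible exchange of $i$ and $i+1$ multiplies the squared coordinate of $\varepsilon$ by $(1+\delta)/(1-\delta)$, where $\delta=(c_{i+1}-c_i)^{-1}$. It multiplies the weight by the same factor. Hence the squared coordinates are the weights divided by $q!$. It remains to sum over the orderings of $K$ and of $L$.
\end{proof}

\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{t:last}}

We first attach an inequality to each vertical strip removed from a diagram. We then show that its coefficients change sign when a low box is added. This allows us to build the last row of $\lambda$ box by box in a telescoping sum.

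\medskip

\noindent\underline{\it Step 1}. Let $\alpha\vdash m$ and $t=n-m\ge1$. Denote by $\mathcal V_t(\alpha)$ the set of partitions obtained by adding a vertical strip of $t$ boxes to $\alpha$, and put $e=P_\alpha\Alt_{[m+1,n]}$. By Pieri's rule, $eS^\mu$ is isomorphic to $S^\alpha$ if $\mu\in\mathcal V_t(\alpha)$, and is zero otherwise.

Call a set $K$ of boxes of $\alpha$ {\it removable} if its boxes lie in distinct rows and $\alpha\setminus K$ is a partition. For such a set with $k$ boxes, define the orthogonal projection
$$E_K=P_\alpha P_{\alpha\setminus K}\Alt_{[m-k+1,m]}\in\C[\Sg_m].$$
For $k\le\min(m,t)$, put $w_k=\prod_{i=1}^k(m+1-i,\,m+i)$.

The element $ew_ke$ commutes with $\Sg_{m-k}$. It absorbs $\Alt_{[m-k+1,m]}$ on both sides, since $w_k$ conjugates this idempotent to $\Alt_{[m+1,m+k]}$. For $\mu\in\mathcal V_t(\alpha)$, the $\Sg_{m-k}$-module $\Alt_{[m-k+1,m]}eS^\mu$ is multiplicity-free. So there are real numbers $\Omega^\alpha_\mu(K)$ such that
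\begin{equation}\label{e:omega}
ew_ke=\sum_{|K|=k}\Omega^\alpha_\mu(K)\,eE_K\qquad\text{on }S^\mu,
\end{equation}
where the sum runs over removable sets.

Now let $Y$ be removable with $|Y|=t$, and let $x=E_Yew_teE_Y$. Then $\tau_A(x)\ge0$ by Lemma \ref{l:swap}. Also $\tau_I(x)=0$, since no permutation occurring in $x$ preserves $\{1,\dots,m\}$. Finally, $\chi_\mu(x)=f^{\alpha\setminus Y}\Omega^\alpha_\mu(Y)$ for $\mu\in\mathcal V_t(\alpha)$, and $\chi_\mu(x)=0$ otherwise. Lemma \ref{l:avg} gives
\begin{equation}\label{e:witness}
\sum_{\mu\in\mathcal V_t(\alpha)}\Omega^\alpha_\mu(Y)\,d_\mu(A)\ge0,\qquad\text{with equality for }A=I.
\end{equation}

\medskip

\noindent\underline{\it Step 2}. We derive a triangular system for these coefficients. Fix $\mu\in\mathcal V_t(\alpha)$ and write $C=\mu/\alpha$. For removable $J$, put
$$
B^\alpha_\mu(J)=(-1)^{|J|}\binom t{|J|}\Omega^\alpha_\mu(J),
$$
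with $B^\alpha_\mu(J)=0$ if $|J|>t$. For removable $K$, put $\phi^\alpha_\mu(K)=\gamma(K,C)$ if $K$ and $C$ have no row in common, and $\phi^\alpha_\mu(K)=0$ otherwise. We claim that
\begin{equation}\label{e:tri}
\phi^\alpha_\mu(K)=\sum_{J\subseteq K\ {\rm removable}}\gamma(K\setminus J,J)\,B^\alpha_\mu(J).
\end{equation}

Indeed, let $k=|K|$ and take a unit vector $\eta\in eE_KS^\mu$. We compute $\binom{k+t}k\langle\Alt_{[m-k+1,n]}\eta,\eta\rangle$ in two ways. It vanishes unless $K\cup C$ is a vertical strip, and in that case it equals $\gamma(K,C)$ by Lemma \ref{l:sign}. So it equals $\phi^\alpha_\mu(K)$.

On the other hand, the double cosets of $\Sg_k\times\Sg_t$ in $\Sg_{k+t}$ have representatives $w_j$ and cardinalities $\binom kj\binom tjk!\,t!$. The same quantity therefore equals
$$\sum_j(-1)^j\binom kj\binom tj\langle w_j\eta,\eta\rangle.$$
By \eqref{e:omega}, $\langle w_j\eta,\eta\rangle=\sum_{|J|=j}\Omega^\alpha_\mu(J)\|E_J\eta\|^2$. Here $E_J\eta=0$ unless $J\subseteq K$, and then $\|E_J\eta\|^2=\gamma(K\setminus J,J)/\binom kj$ by Lemma \ref{l:sign}. This proves \eqref{e:tri}.

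Note that $\gamma(K\setminus J,J)=0$ whenever $J\subseteq K$ is not removable.

\medskip

\noindent\underline{\it Step 3}. We come to the sign rule. Let $t\ge2$, and let $x$ be a box such that $\alpha^+=\alpha\cup x$ is a partition. Let $Y$ be a set of $t$ boxes, all in rows above $x$, which is removable from both $\alpha$ and $\alpha^+$. We claim that there are numbers $b_y\ge0$ such that
\begin{equation}\label{e:sign}
\Omega^\alpha_\mu(Y)=-\sum_{y}b_y\,\Omega^{\alpha^+}_\mu(Y\setminus y)\qquad\text{for all }\mu\in\mathcal V_t(\alpha)\text{ containing }x.
\end{equation}
The sum runs over those $y\in Y$ for which $Y\setminus y$ is removable, and $b_y$ does not depend on $\mu$.

A subset $K$ of $Y$ is removable from $\alpha$ if and only if it is removable from $\alpha^+$. For such $K$ we have $\phi^\alpha_\mu(K)=\gamma(K,x)\phi^{\alpha^+}_\mu(K)$. Expand the last factor by \eqref{e:tri}. In the term indexed by $J$, write $\gamma(K,x)=\gamma(J,x)\gamma(L,x)$ with $L=K\setminus J$, and use the partial fraction expansion
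$$
\gamma(L,x)=1+\sum_{y\in L}\frac{\gamma(L\setminus y,y)}{c(y)-c(x)}.
$$
If $J'=J\cup y$, then $\gamma(L,J)\gamma(L\setminus y,y)=\gamma(K\setminus J',J')\gamma(y,J)$. After regrouping, we obtain an expansion of $\phi^\alpha_\mu(K)$ of the form \eqref{e:tri}. Since that system is unitriangular, the coefficients agree. For the set $Y$ this gives
$$
B^\alpha_\mu(Y)=\gamma(Y,x)B^{\alpha^+}_\mu(Y)+\sum_{y}\frac{\gamma(y,Y\setminus y)\,\gamma(Y\setminus y,x)}{c(y)-c(x)}\,B^{\alpha^+}_\mu(Y\setminus y).
$$
The first term is zero, because $\mu/\alpha^+$ has only $t-1$ boxes. The coefficients in the sum are nonnegative, because $c(y)>c(x)$. This is \eqref{e:sign}.

\medskip

\noindent\underline{\it Step 4}. We return to the notation of the theorem and put $m=|\nu|$. We claim that there are weights $g(Y)\ge0$, indexed by the removable sets of $s$ boxes of $\nu$, such that
\begin{equation}\label{e:start}
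\omega_0(\mu):=\sum_Yg(Y)\,\Omega^\nu_\mu(Y)=1\qquad\text{for every }\mu\in\mathcal V.
\end{equation}

Fill $\nu$ with the letters $1,\dots,m$, and choose a unit vector $\eta\in S^\nu$ that is antisymmetric in each column. Since $s\le\nu_r$, each of the first $s$ columns $D_1,\dots,D_s$ contains $r$ letters. For $\mu\in\mathcal V$, identify $S^\nu$ isometrically with $eS^\mu$, and put $Z_i=\sum_{a\in D_i}(a,m+i)$.

As $\mu$ has $r$ rows, the antisymmetriser of the $r+1$ letters of $D_i\cup\{m+i\}$ annihilates $S^\mu$. This means that $Z_i\eta=\eta$. Hence $\langle Z_1\cdots Z_s\eta,\eta\rangle=1$. Each term of $Z_1\cdots Z_s$ has the form $\pi^{-1}w_s\pi$ with $\pi\in\Sg_m$. By \eqref{e:omega}, such a term contributes $\sum_Y\Omega^\nu_\mu(Y)\|E_Y\pi\eta\|^2$. These norms are computed in $S^\nu$ and do not depend on $\mu$, so \eqref{e:start} follows.

\medskip

\noindent\underline{\it Step 5}. For $0\le l<s$, let $\nu^l=(\nu_1,\dots,\nu_r,l)$ and $\mathcal V^l=\mathcal V_{s-l}(\nu^l)$. Call a function on $\mathcal V^l$ {\it admissible} if it is a nonnegative combination of the functions $\mu\mapsto\Omega^{\nu^l}_\mu(Y)$, where $Y$ has $s-l$ boxes and lies in the first $r$ rows. The function $\omega_0$ of \eqref{e:start} is admissible on $\mathcal V^0$.

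Suppose that $\omega_l$ is admissible on $\mathcal V^l$, with $l\le s-2$. Since $l+1<\nu_r$, Step 3 applies to the box $x$ in row $r+1$ and column $l+1$. It yields an admissible function $\omega_{l+1}$ on $\mathcal V^{l+1}$ such that
$$
\omega_{l+1}(\mu)=-\omega_l(\mu)\qquad\text{for }\mu\in\mathcal V^l\text{ with }\mu_{r+1}=l+1.
$$
By \eqref{e:witness},
\begin{equation}\label{e:tele}
\sum_{l=0}^{s-1}\ \sum_{\mu\in\mathcal V^l}\omega_l(\mu)\,d_\mu(A)\ge0,\qquad\text{with equality for }A=I.
\end{equation}

Every $\mu\in\mathcal V^l$ has $\mu_{r+1}\in\{l,l+1\}$. For $l\le s-2$, the elements of $\mathcal V^l$ with $\mu_{r+1}=l+1$ are exactly the elements of $\mathcal V^{l+1}$ with $\mu_{r+1}=l+1$. Their contributions to \eqref{e:tele} cancel. There remain the elements of $\mathcal V^0$ with $\mu_{r+1}=0$, which form $\mathcal V$, and the element $\lambda$ of $\mathcal V^{s-1}$. Thus \eqref{e:tele} reads
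$$
\sum_{\mu\in\mathcal V}d_\mu(A)+\omega_{s-1}(\lambda)\,d_\lambda(A)\ge0.
$$
Taking $A=I$ shows that $\omega_{s-1}(\lambda)f^\lambda=-\sum_{\mu\in\mathcal V}f^\mu$. The set $\mathcal V$ is nonempty because $s\le r$, and the theorem follows. \qed

\subsection{Proof of Theorem \ref{t:first}}

We express the two sides of the inequality as values of one operator-valued function at two points. We then diagonalise its partial transpose and compare the eigenvalues. Note that $s\ge2$ under our assumptions.

\medskip

\noindent\underline{\it Step 1}. Let $M\ge0$, and let $\Sym$ be the symmetrising idempotent on the letters $M+1,\dots,M+s$. Consider the Jucys--Murphy elements $X_i=\sum_{a<M+i}(a,M+i)$, and put
$$
R(z)=\prod_{i=1}^s(z+X_i)\,\Sym,\qquad Q(z)=\frac{R(z)}{z^{\overline s}}.
$$
The product commutes with $\Sym$. For $J\subseteq\{1,\dots,M\}$ with $|J|=j\le s$, let $w_J$ exchange the letters of $J$ with $M+1,\dots,M+j$, and put
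$$T_j=\binom sj\sum_{|J|=j}\Sym\, w_J\Sym.$$

Expanding $\prod_i(z+X_i)$ amounts to inserting the letters $M+1,\dots,M+s$ into the cycles of the identity of $\Sg_M$, with a weight $z$ for each new cycle. The permutations so obtained that displace exactly the subset $J$ of $\{1,\dots,M\}$ lie in $\Sg_sw_J\Sg_s$. Their total weight is $\frac{s!}{(s-j)!}(z+j)^{\overline{s-j}}$. Hence
\begin{equation}\label{e:Q}
Q(z)=\sum_{j=0}^s\frac{j!}{z^{\overline j}}\,T_j.
\end{equation}

We shall prove the following statement.
\begin{quote}
$(\ast)$ \ Let $W$ be a complex Hilbert space of dimension $s$. Let $u\in W^{\otimes M}$ satisfy $P_\theta u=u$, where $\theta\vdash M$ and $\theta_1\le s$, and let $p\in W^{\otimes s}$ be symmetric. Then
$$\langle Q(-s)(u\otimes p),u\otimes p\rangle\le\langle Q(r)(u\otimes p),u\otimes p\rangle.$$
\end{quote}

\medskip

\noindent\underline{\it Step 2}. Let us show that $(\ast)$ implies the theorem. Take $M=m=|\nu|$. Let $u\in V^{\otimes m}$ satisfy $P_\nu u=u$, and let $p$ be the symmetrisation of a tensor product of $s$ vectors. Choose a subspace $W\subseteq V$ of dimension $s$ containing these vectors. If $\rho^{(j)}$ denotes the partial trace of $pp^*$ onto $j$ factors, then
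\begin{equation}\label{e:rho}
\langle T_j(u\otimes p),u\otimes p\rangle=\binom sj\sum_{|J|=j}\langle\rho^{(j)}_Ju,u\rangle,
\end{equation}
where the subscript indicates the factors acted upon. The operator $\rho^{(j)}$ is supported on $W^{\otimes j}$.

Decompose $u$ according to the set $D$ of factors lying in $W$, the others lying in $W^\perp$. Expand the latter in an orthonormal basis, and decompose the former into isotypic components for the permutations of $D$. The quadratic forms \eqref{e:rho} split along this decomposition. Only types $\theta\subseteq\nu$ occur, and they satisfy $\theta_1\le s$. So the inequality in $(\ast)$ holds for $u$ and $p$. Consequently,
$$
\tau_A(P_\nu Q(-s))\le\tau_A(P_\nu Q(r)).
$$

By Pieri's rule, $\chi_\mu(P_\nu Q(z))$ vanishes unless $\mu/\nu$ is a horizontal strip. In that case it equals $f^\nu\prod_{x\in\mu/\nu}(z+c(x))/z^{\overline s}$. For $z=r$, the nonzero terms are those with $\mu\in\mathcal H$. For $z=-s$, the product vanishes when $\mu_1>s$. If $\mu_1\le s$, then the strip meets each of the first $s$ columns, so that $\mu=\lambda$.

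Finally, \eqref{e:Q} shows that $\tau_I(P_\nu Q(z))=\tau_I(P_\nu\Sym)$, a positive number independent of $z$. Dividing by this number and using Lemma \ref{l:avg}, we obtain the theorem.

\medskip

\noindent\underline{\it Step 3}. We now diagonalise $Q(z)^\Gamma$ on $W^{\otimes M}\otimes\overline W^{\otimes s}$. Write $X_i=Y_i+L_i$, where
$$Y_i=\sum_{a\le M}(a,M+i),\qquad L_i=\sum_{i'<i}(M+i',M+i).$$
The element $L_i$ acts as $i-1$ on tensors that are symmetric in the factors $M+1,\dots,M+i$. Applying the factors of $R(z)$ from right to left, we get
$$
R(z)=\Sym\,(z+Y_1)(z+1+Y_2)\cdots(z+s-1+Y_s)\Sym .
$$
Each $Y_i$ involves a different one of the last $s$ factors. Hence $R(z)^\Gamma$ is given by the same expression with $Y_i^\Gamma$ in place of $Y_i$.

Put $\Xi_i=Y_i^\Gamma-L_i$. The same computation, performed from left to right and followed by a relabelling of the last $s$ factors, shows that
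$$
R(z)^\Gamma=\Sym\,(z+s-1+\Xi_s)\cdots(z+s-1+\Xi_1)\Sym .
$$
Up to a sign and a shift, the $\Xi_i$ are the Jucys--Murphy elements of the walled Brauer algebra (see \cite{BS}). We recall how to find their eigenvalues.

Let $\mathcal C_i$ be the quadratic Casimir operator of $\mathfrak{gl}(W)$ on $W^{\otimes M}\otimes\overline W^{\otimes i}$. Then $\Xi_i=\frac12(\mathcal C_{i-1}-\mathcal C_i+s)$. On the irreducible module of highest weight $\beta$, the Casimir operator equals $\sum_a\beta_a(\beta_a+s+1-2a)$. Tensoring with $\overline W$ lowers one entry $\beta_a$ by one, and $\Xi_i$ acts on the corresponding component as $s+\beta_a-a$.

By the dual Pieri rule, $u\otimes\bar p$ is an orthogonal sum of components whose highest weights $\kappa$ satisfy
$$\theta_a\ge\kappa_a\ge\theta_{a+1}\ \ (a<s),\qquad \kappa_s\le\theta_s,\qquad \sum_a\kappa_a=M-s.$$
On such a component, $R(z)^\Gamma$ is the scalar $\prod_a\prod_{\kappa_a<b\le\theta_a}(z+2s-1+b-a)$. The pairs $(a,b)$ with $b\ge1$ form a horizontal strip of $\theta$. Let $j$ be its size, and let $c_1>\dots>c_j$ be its contents. The other pairs have $a=s$ and contribute $(z+j)^{\overline{s-j}}$. Therefore $Q(z)^\Gamma$ acts as
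\begin{equation}\label{e:eig}
q_\kappa(z)=\frac1{z^{\overline j}}\prod_{i=1}^j(z+2s-1+c_i).
\end{equation}
Since $\theta$ has at most $s$ rows and at most $s$ columns, we have $1-s\le c_i\le s-i$.

\medskip

\noindent\underline{\it Step 4}. By \eqref{e:pt}, statement $(\ast)$ holds as soon as $q_\kappa(-s)\le q_\kappa(r)$ for all $\kappa$. We have $q_\kappa(r)>0$, and $q_\kappa(-s)\le0$ if $j$ is odd. If $j$ is even, then
\begin{equation}\label{e:ratio}
\frac{q_\kappa(-s)}{q_\kappa(r)}=\prod_{i=1}^j\frac{(s-1+c_i)(r+i-1)}{(2s+r-1+c_i)(s+1-i)} .
\end{equation}
This is increasing in each $c_i$, so it is at most
$$
\varrho_j(s,r):=\prod_{i=1}^j\frac{(2s-1-i)(r+i-1)}{(3s+r-1-i)(s+1-i)}=\frac{\binom{2s-2}j\binom{r+j-1}j}{\binom sj\binom{3s+r-2}j}.
$$
The factors of this product increase with $i$ and with $r$. Hence $\varrho_j$ is log-convex in $j$, with $\varrho_0=1$, and is increasing in $r$. It is thus enough to prove that $\varrho_j\le1$ when $j=s$, or when $j$ is the largest even integer not exceeding $s$.

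Suppose first that $s\ge6r$. By the concavity of $x\mapsto\log\frac{x}{x+2s-1}$,
$$
\varrho_s(s,r)=\binom{2s-2}s\prod_{i=0}^{s-1}\frac{r+i}{r+i+2s-1}\le4^s\Big(\frac{2r+s-1}{2r+5s-3}\Big)^s\le1 .
$$

Suppose next that $r\le6$ and $s\ge11$. We have $\varrho_{11}(11,6)<0.86$. Moreover, with $\delta=6/s<0.6$,
\begin{align*}
\frac{\varrho_{s+1}(s+1,6)}{\varrho_s(s,6)}&=\frac{2s(2s-1)}{s^2-1}\cdot\frac{(s+6)(2s+6)(2s+5)}{(3s+7)(3s+6)(3s+5)}\\
&\le\frac{4(1+\delta)(2+\delta)^2}{(3+\delta)^3}<1 .
\end{align*}
So $\varrho_s(s,r)<1$ in this range too.

For $s\le10$, the following table gives upper bounds for $\varrho_j(s,r)$ with $j=2\lfloor s/2\rfloor$.
$$
\begin{array}{c|ccccccccc}
s&2&3&4&5&6&7&8&9&10\\
r&1&2&3&4&5&6&5&6&5\\\hline
\varrho_j&0.10&0.17&0.32&0.21&0.82&0.35&0.67&0.24&0.48
\end{array}
$$
This proves $(\ast)$, except when $r=6$ and $s\in\{8,10\}$.

\medskip

\noindent\underline{\it Step 5}. Let $r=6$ and $s\in\{8,10\}$. We have
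$$\varrho_2(8,6)<0.19,\quad \varrho_6(8,6)<0.14,\quad \varrho_2(10,6)<0.13,\quad \varrho_8(10,6)<0.07.$$
By log-convexity,
\begin{equation}\label{e:quarter}
q_\kappa(-s)\le\tfrac14\,q_\kappa(r)\qquad\text{for }1\le j\le s-1.
\end{equation}

If $j=s$, then $\theta_1=s$ and the strip consists of the lowest box of each column of $\theta$. The ratio \eqref{e:ratio} then decreases as $\theta$ grows. For $\theta=(s)$, it equals $\varrho_8(8,6)<1.244$ or $\varrho_{10}(10,6)<1.003$. Passing to $\theta=(8,3)$, $(8,1,1)$ or $(10,1)$ multiplies it by $23/30$, $15/19$ or $25/27$ respectively, which brings it below $1$. So only the types $\theta=(8),(8,1),(8,2)$ and $(10)$ remain.

For these we use one more inequality. The tensor $p$ has Schmidt rank at most $s$ between any one factor and the others. By the Cauchy--Schwarz inequality, $pp^*\le s\,\rho^{(1)}_a$ for each factor $a$. Averaging over $a$ gives $pp^*\le\sum_{a=1}^s\rho_a^{(1)}$. Put $h=\binom{M-1}{s-1}$. By \eqref{e:rho}, the operator $T_1/s-T_s/h$ has nonnegative expectation in $u\otimes p$.

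By \eqref{e:Q} and \eqref{e:eig}, each $T_i^\Gamma$ acts on the component $\kappa$ as a scalar $t_i$, and $t_i\ge0$ by Lemma \ref{l:swap}. It therefore suffices to check that
\begin{equation}\label{e:last}
q_\kappa(-s)+\frac{t_1}s-\frac{t_s}h\le q_\kappa(r).
\end{equation}
For $j=0$ we have $t_1=t_s=0$, and \eqref{e:last} is an equality. By \eqref{e:Q}, $q_\kappa(r)\ge t_1/6$, so that $t_1/s\le\frac34q_\kappa(r)$. Together with \eqref{e:quarter}, this gives \eqref{e:last} for $1\le j\le s-1$.

Finally, let $j=s$. Expanding \eqref{e:eig} at $z=\infty$ and at $z=1-s$, we find
$$
t_1=\sum_{i=1}^s(2s-1+c_i)-\binom s2\le s(2s-1),\qquad t_s=\frac1{s!}\prod_{i=1}^s(s+c_i).
$$
Thus $t_1/s\le19$, and \eqref{e:last} can be read from the following table.
$$
\begin{array}{c|cccc}
\theta&(8)&(8,1)&(8,2)&(10)\\\hline
q_\kappa(-s)\le&3003&2574&2253&43758\\
q_\kappa(r)\ge&2415&2300&2195&43665\\
t_s/h\ge&6435&703&139&92378
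\end{array}
$$
This completes the proof of $(\ast)$, and of the theorem. \qed

\subsection{Proof of Theorem \ref{t:main} and Corollary \ref{c:square}}

Fix $n$, and argue by induction on $\ell=\ell(\lambda)$. The case $\ell=1$ is trivial. Theorems \ref{t:last} and \ref{t:first} bound $\bd_\lambda(A)$ by an average of normalised immanants with $\ell-1$ parts. It is enough to see that one of them applies, and that the partitions it produces satisfy the same condition as $\lambda$.

(a) If $\lambda_\ell\le\ell-1$, we use Theorem \ref{t:last}. Otherwise $\lambda_1>\ell-1$ and $\ell-1\le6$, and we use Theorem \ref{t:first}.

(b) If $\lambda_\ell\le\ell-1$, we use Theorem \ref{t:last}. Otherwise $\ell^2\le n\le63$, and we are in case (a).

(c) We use Theorem \ref{t:first}. A horizontal strip of $\lambda_1$ boxes meets $\lambda_1$ columns, so every $\mu\in\mathcal H$ has $\mu_1\ge\lambda_1$ and satisfies (c).

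For the corollary, take a counterexample of order $n$ with as few parts as possible. Theorem \ref{t:last} forces $\lambda_\ell\ge\ell$, and the other bounds follow from (a) and (c). \qed

\section{Rectangles, and what remains open}

Write $\lambda\preceq\mu$ if $\bd_\lambda(A)\le\bd_\mu(A)$ for every positive semidefinite $A$. When $\nu$ is a rectangle, each of the sets $\mathcal V$ and $\mathcal H$ has a single element. We therefore obtain the following comparisons between individual immanants.

\begin{cor}
If $s\le r$ and $s\le k$, then $(k^r,s)\preceq((k+1)^s,k^{r-s})$. If $k\le s$ and the pair $(s,r)$ is as in Theorem \ref{t:first}, then $(s,k^r)\preceq(s+k,k^{r-1})$.
\end{cor}

In particular, $(k^{k+1})\preceq((k+1)^k)$ for every $k$. The case $(3^5)$, which required a large certificate in \cite{Li}, now follows from the chain
$$
(3^5)\preceq(4,4,4,3)\preceq(5,5,5)\preceq(10,5)\preceq(15).
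$$

Conjecture \ref{c:lieb} remains open for the partitions described in Corollary \ref{c:square}, and for those that our two theorems reduce to them. The smallest is the square $(8^8)$, of order $64$. Its last row is one box too long for Theorem \ref{t:last}, and $\varrho_8(8,7)>2$ lies outside the range of Step 4 of the proof of Theorem \ref{t:first}.

\end{document}
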